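# Maintaining Directed Expander Decompositions in $\tilde O(m+n/\phi)$ Total Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a $\phi$-expander decomposition of a directed graph with $n$ vertices and $m$ edges, under any sequence of edge deletions, in total time $\tilde O(m+n\min\{1/\phi,n\})$. The partition is only ever refined, and only $\tilde O(\phi m)$ edges ever point backward. Sulser and Probst Gutenberg need $\tilde O(m/\phi)$ time to initialize and $\tilde O(1/\phi^2)$ time per deletion, hence $\tilde O(m/\phi^2)$ in total. The new bound is near-linear whenever $\phi\ge n/m$, and for every $\phi$ on dense graphs. The algorithm is randomized, works against an adaptive adversary, and allows edge capacities and vertex weights.

We reweight the edges until every cut is both heavy and nearly balanced. Violating cuts are found by a dynamic congestion approximator built from $O(\log n)$ static trees, arranged so that their losses add instead of multiplying.

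## 1 Introduction

An expander decomposition splits a graph into well-connected parts at the price of few edges. Dynamic algorithms need such a decomposition to survive edge deletions. For undirected graphs, the pruning algorithm of Saranurak and Wang [SW19] achieves this in $\tilde O(1/\phi^2)$ amortized time per deletion. In a directed graph the parts are ordered, and only the edges that go against the order are counted.

**Definition 1.1 (Directed Expander Decomposition).** Let $G$ be a directed graph with $m$ edges and let $\mathcal X$ be an ordered partition of its vertices. Let $E^r$ be the set of *backward* edges, which lead from a later part to an earlier one. Then $\mathcal X$ is a $\phi$-expander decomposition with *overhead* $\gamma$ if

1. for all $X\in\mathcal X$ and $S\subseteq X$, at least $\phi\min\{\mathrm{vol}_G(S),\mathrm{vol}_G(X\setminus S)\}$ edges lead from $S$ to $X\setminus S$, and
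2. $|E^r|\le\gamma\phi m$.

Removing $E^r$ and contracting the parts leaves an acyclic graph. These decompositions were introduced in [BPS20], and were maintained there and in [HKPW23] with subpolynomial losses. Sulser and Probst Gutenberg [SP24] made all losses polylogarithmic. Their algorithm processes $k$ deletions in time $\tilde O(m/\phi+k/\phi^2)$ and starts over after about $\phi m$ deletions. Later work [FLL25, Vau26] improved the static problem only. Appendix A.1 gives more background.

### 1.1 Our Contribution

We show that the entire deletion sequence costs no more than the initialization in [SP24], up to logarithmic factors, and polynomially less on polynomially dense graphs.

**Theorem 1.2.** Let $G$ be a directed graph with $n$ vertices and initially $m$ edges, undergoing any number of edge deletions, and let $1/\mathrm{poly}(m)\le\phi\le1$. A randomized data structure explicitly maintains an ordered partition that satisfies item 1 of Definition 1.1 after every deletion. The partition is only refined, and at most $\tilde O(\phi m)$ edges ever become backward. The total time, including initialization, is
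$$\tilde O\big(m+n\min\{1/\phi,\;n\}\big).$$
The guarantees hold with high probability against an adaptive adversary.

The time is $\tilde O(m)$, and so optimal up to logarithmic factors, if $\phi\ge n/m$ or $m=\Omega(n^2)$. To bound $|E^r|$ by the *current* number of edges, restart whenever that number halves. Theorem 4.1 extends the result to capacities and arbitrary vertex weights.

The result has three limitations. We do not reach $\tilde O(m)$ total time on sparse graphs with small $\phi$. The overhead is a fixed but large power of the logarithm, and we do not claim to match the exponents of [SP24, Vau26]. Finally, we do not maintain the embedded witness graphs that [SP24] keeps alongside its decomposition.

### 1.2 Applications

1. **Undirected and capacitated graphs.** Replace each undirected edge by two opposite edges. Every edge between parts then has a backward copy. Theorem 4.1 thus maintains a refining expander decomposition of a capacitated undirected graph in total time $\tilde O(m+n/\phi)$. The bound in [BCK+24, Theorem 4.7], which also supports vertex splits and self-loop insertions, is $\tilde O(m/\phi^3)$.

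2. **Decremental directed cuts.** Give weight $\lambda$ to vertices $s$ and $t$ and weight $0$ to all others. Add an edge $(t,s)$ whose capacity exceeds the bound on backward capacity in Theorem 4.1. While $s$ and $t$ share a part, every $s$-$t$ cut has capacity at least $\lambda$. Once they are separated, $t$ precedes $s$, so the backward edges form an $s$-$t$ cut of capacity $\tilde O(\lambda)$. This takes $\tilde O(m+n^2)$ total time. The exact threshold problem is solved in $m^{1+o(1)}$ time in [BCK+24].

### 1.3 Our Techniques

**High-Level Strategy.** A flow that certifies expansion can be destroyed by about $\phi m$ deletions. We maintain a dual object instead, whose progress deletions do not undo, as [BCK+24] does for min-cost flow. Every edge has a signed length $x_e$ and a weight $c_e\le1$ that grows with $x_e$. If every cut has large weight, and about the same weight in both directions, then the graph is a directed expander.

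**Shifts and Raises.** When a cut is unbalanced, we *shift* it: we shorten the edges in the heavy direction and lengthen the others. This lowers a convex energy. The step, the harmonic decay of the weights, and the energy follow Li's balancing weights [Li26].

Balance alone does not give expansion, so we add a second step. When a cut is too light, we *raise* it by lengthening its edges in both directions. Shifts cancel along closed walks and raises do not. Hence a vertex that was raised about $1/\phi$ times is far from much of its part, and ball growing splits off a set around it. The energy pays for the backward edges.

**The Cut Detector.** The main task is to find violating cuts in time proportional to the progress they yield. We start from a static tree of cuts. When updates have damaged a subtree too much, we move its nodes into a new, smaller tree in which all other nodes are contracted into a root. Repeating this in the usual way would lose a polylogarithmic factor per tree, in both quality and time.

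We avoid this by scaling down the links to the root by one polylogarithmic factor. A young tree then relies so little on older trees that their losses only add up. The same scaling keeps damage from multiplying as it passes from old trees to young ones.

**From $m/\phi$ to $n/\phi$.** The detector runs on an auxiliary network with $\tilde O(n)$ links, and edge weights are updated lazily. An average edge is touched only $\tilde O(1)$ times.

**Roadmap.** Section 2 contains preliminaries. Section 3 presents the cut detector, and Section 4 uses it to prove Theorem 1.2. Two supporting lemmas are proved in the appendix.

## 2 Preliminaries

**Conventions.** Let $N$ be a sufficiently large bound such that $n,m\le N$ and all nonzero input numbers lie in $[1/N,N]$. The notation $\tilde O(\cdot)$ hides powers of $\log N$, and arithmetic on reals takes unit time. Every randomized subroutine is run with failure probability $N^{-c}$ for a large constant $c$, also on small inputs. Randomness is used only in static constructions whose guarantees then hold for all future updates. We condition on their success, so the adversary may be adaptive.

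**Graphs.** Parallel edges are allowed. For a function $f$ and a set $A$, we write $f(A)=\sum_{a\in A}f(a)$. The set $\partial S$ consists of the edges with exactly one end in $S$, regardless of direction. In a directed graph, $f(S,S')$ sums $f$ over the edges from $S$ to $S'$. We write $x^+=\max\{x,0\}$. Auxiliary undirected graphs have *nodes* and *links*.

**Expanders.** An unweighted undirected graph $P$ is a $\psi$-expander if $|\partial S|\ge\psi\min\{\mathrm{vol}_P(S),\mathrm{vol}_P(\bar S)\}$ for all $S$. The next lemma is essentially [BBP+22, Theorem 4.3]. Appendix A.3 recalls the proof.

**Lemma 2.1.** Consider an initially empty undirected graph under $N^{O(1)}$ edge insertions and deletions. One can maintain a partition of its edges into *pieces* with the following properties.

- Each piece is a $\psi$-expander with $1/\psi=\tilde O(1)$, and only loses edges after its creation.
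- Each vertex lies in at most $q=\tilde O(1)$ pieces.
- The total time and the total number of assignments of edges to pieces are $\tilde O(1)$ per insertion.

**Robust Trees.** Let $H$ be an undirected graph with link weights $w$, and let $\mathcal T$ be a tree whose leaves are the nodes of $H$. Each tree edge $t$ splits the leaves in two. We let $\mathrm{cap}(t)$ be the initial weight of this cut in $H$. The following lemma is proved in Appendix A.2.

**Lemma 2.2.** There are $\alpha,h=\tilde O(1)$, both at least $1$, such that the following holds. Given $H$ with $k$ nodes and links in total and weights in $[N^{-O(1)},N^{O(1)}]$, one can build such a tree of diameter at most $h$. As links of $H$ are *discarded* online, one can declare tree edges *broken* so that at all times:

1. The broken edges have total capacity at most $\alpha$ times the discarded weight.
2. Every labeling $s$ of the leaves by $0$ and $1$ extends to all tree nodes so that
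$$\sum_{t\text{ unbroken}}\mathrm{cap}(t)\,s_t\le\alpha\sum_{e=\{v,v'\}\text{ not discarded}}w_e\,|s(v)-s(v')|,$$
where $s_t\in\{0,1\}$ indicates that the ends of $t$ have different labels.

The total time is $\tilde O(k)$.

## 3 The Cut Detector Framework

A *network* $\Gamma$ is an undirected graph with link weights $w_e\ge1$, node masses $\mu(v)\ge0$ and node demands $b(v)$. Its size and all these values are at most $N^{O(1)}$ in absolute value. Define
$$\mathrm{load}(C)=\mu(C)+|b(C)|.$$
We call $\Gamma$ *$\rho$-tame* if its demands sum to zero, every node has at most $\rho$ links, and every node set $C$ satisfies $|C|\le\rho(\mu(C)+w(\partial C))$.

An *update* does one of the following:

- it changes a link weight, where insertions and deletions count as changes from and to $0$;
- it changes a demand;
- it inserts an isolated node of mass and demand $0$;
- it deletes an isolated node of demand $0$.

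The *size* of an update is $1$ plus the absolute change in weight, demand or mass.

**Lemma 3.1.** For $1\le\rho,\kappa\le\tilde O(1)$ there are $\beta=\tilde O(1)$ and a data structure that processes updates to an initially $\rho$-tame network. It can be queried whenever the network is $\rho$-tame and has at least two nodes. A query either

- **certifies** that every node set $S$ satisfies $w(\partial S)\ge\kappa\big(\min\{\mu(S),\mu(\bar S)\}+|b(S)|\big)$, or
- **returns** a nonempty set $C$ with $\mu(C)\le\frac23\mu(\Gamma)$ and $w(\partial C)\le\beta\,\mathrm{load}(C)$.

The total time is $\tilde O(1)$ times the sum of the initial mass, the sizes of the updates, the number of queries, and the loads of the returned sets.

### 3.1 The Data Structure

Fix an integer $L=O(\log N)$ with $L\ge\log_2(1+\mu(\Gamma))+3$, and set
$$\varepsilon=\frac1{16\kappa\alpha L},\qquad\theta=\frac{\varepsilon}{72\alpha hL^2},\qquad\beta=\frac5{\varepsilon\theta}.$$

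**Layers.** We keep a stack of layers $0,1,2,\dots$, from oldest to youngest, and a *pool*. Every node is either *owned* by exactly one layer or lies in the pool.

A layer is built on a node set $U$, which it then owns. A superscript $0$ denotes values at the time the layer was built. The layer's graph $H$ contains the links inside $U$ with their weights $w^0$. Each link leaving $U$ becomes a *root link* of weight $\theta w^0_e$, with its outer end replaced by a new node $r$. We apply Lemma 2.2 to $H$ and root the tree at $r$.

Layer $0$ is built on all nodes and has no node $r$. Let $\mu_0$ be the total mass at that time. We root its tree at a centroid, so that every proper subtree has mass at most $\mu_0/2$.

For a tree edge $t$, let $C_t\subseteq U$ be the set of leaves below it, and put
$$\mathrm{thr}(t)=\varepsilon\,\mathrm{cap}(t)+\mathrm{load}^0(C_t).$$
The edge is *flagged* if $\mathrm{load}^0(C_t)>\varepsilon\,\mathrm{cap}(t)$. Layers are built only when $\Gamma$ is tame, and $w^0(\partial C_t)\le\mathrm{cap}(t)/\theta$. Hence
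$$w^0(\partial C_t)\le\frac{\mathrm{thr}(t)}{\varepsilon\theta},\qquad1\le|C_t|\le\frac{\rho\,\mathrm{thr}(t)}{\varepsilon\theta}.\tag{1}$$

**Damage.** Tree edges accumulate *damage*. To damage a node means to damage the edge above its leaf. If that leaf is the root, the damage counts only toward the layer's total.

Let $\sigma(t)$ be the total damage on $t$ and the edges below it. Once $\sigma(t)\ge\mathrm{thr}(t)/4$, the edge is *saturated*, and the nodes of $C_t$ that the layer still owns are *evicted* to the pool. An edge is *alive* if neither it nor any edge above it is saturated. In every layer, the following rules are applied until nothing changes.

- **(D1)** A change in the weight of a link damages each of its ends in $U$ by the absolute change. A change in the demand or mass of a node of $U$ damages that node likewise. This also applies to evicted nodes. A link of $H$ is discarded once its weight in $\Gamma$ falls below $w_e^0/2$.
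- **(D2)** When the outer end of an undiscarded root link $e$ is evicted, $e$ is discarded and its inner end is damaged by $\theta w^0_e$.
- **(D3)** A tree edge $t$ that breaks is damaged by $\mathrm{cap}(t)$.

Inserted nodes enter the pool, and deleted nodes are dropped.

**Queries.** A query has three steps.

1. *Restart.* If layer $0$ has total damage above $\mu_0/40$, or there have been more than $\mu_0$ arrivals in the pool since it was built, drop all layers, empty the pool, and build a new layer $0$.
2. *Empty the pool.* If the pool is nonempty, let $U$ be the pool, and let its *credit* be the number of arrivals since the last build. While the youngest layer is not layer $0$ and has at most twice the credit of $U$, remove that layer and add its owned nodes and its credit to $U$. Then build a new youngest layer on $U$, with this credit.
3. *Answer.* If some layer has a flagged alive edge $t$, return the set $C$ of undeleted nodes of $C_t$, and then damage $t$ by $\mathrm{thr}(t)$. Otherwise certify.

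Credits fall by a factor of more than $2$ from each layer to the next and sum to at most $\mu_0$. So there are at most $L$ layers.

A layer is removed only together with all younger layers. This gives the following property.

> **(P)** An undiscarded root link of layer $j$ has its outer end owned by a layer $i<j$. Its inner end is in the pool or is owned by a layer $j'\ge j$.

### 3.2 Correctness

**Claim 3.2.** A returned set $C$ has the stated properties, and $\mathrm{thr}(t)\le4\,\mathrm{load}(C)$.

*Proof.* Since $t$ is flagged and alive,
$$\mathrm{load}(C)\ge\mathrm{load}^0(C_t)-\sigma(t)\ge\mathrm{thr}(t)/2-\mathrm{thr}(t)/4>0.$$
By (1), $w(\partial C)\le w^0(\partial C_t)+\sigma(t)\le\beta\,\mathrm{thr}(t)/4\le\beta\,\mathrm{load}(C)$.

After step 1, layer $0$ has damage at most $\mu_0/40$, so $\mu(\Gamma)\ge\frac{39}{40}\mu_0$. Its topmost saturated edges $t'$ have disjoint subtrees and satisfy $\mu^0(C_{t'})\le4\sigma(t')$. So the nodes evicted from it have mass at most $\mu_0/10$. Younger layers contain only such nodes and inserted nodes, which have no mass. In every layer, therefore, $\mu(C)\le\mu_0/2\le\frac23\mu(\Gamma)$. ∎

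**Claim 3.3.** Let $t$ be an alive unflagged edge of layer $i$, and let $A$ be the set of nodes of $C_t$ that the layer owns. Let $Y$ be the set of links from $A$ to nodes owned by younger layers. Then $t$ is unbroken, and
$$\mathrm{load}(A)\le4\varepsilon\,\mathrm{cap}(t),\qquad\theta\,w(Y)\le2\varepsilon\,\mathrm{cap}(t).$$

*Proof.* We have $\sigma(t)<\mathrm{thr}(t)/4\le\varepsilon\,\mathrm{cap}(t)/2$, so $t$ is unbroken by (D3). Let $t'$ range over the topmost saturated edges below $t$. Their subtrees are disjoint, so
$$\sum_{t'}\mathrm{thr}(t')\le4\sigma(t)\le2\varepsilon\,\mathrm{cap}(t).\tag{2}$$
Up to deleted nodes, whose demand was set to zero, $A=C_t\setminus\bigcup_{t'}C_{t'}$. Hence
$$\mathrm{load}(A)\le\mathrm{load}^0(C_t)+\sum_{t'}|b^0(C_{t'})|+\sigma(t)\le4\varepsilon\,\mathrm{cap}(t).$$

For the second bound, (D1) gives $w(Y)\le w^0(Y)+\sigma(t)$, where links inserted later have $w^0=0$. Consider a link $e=\{v,v'\}\in Y$ with $v\in A$ and $w^0_e>0$.

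- If $v'\in U$, then $v'$ was evicted from layer $i$. So $e$ lies in $\partial C_t$ or in some $\partial C_{t'}$. By (2), these links have total $w^0$-weight at most $3\,\mathrm{cap}(t)$.
- If $v'\notin U$, then $e$ is a root link of layer $i$, and by (P) it has been discarded. Under either (D1) or (D2), it has damaged $v$ by at least $\theta w^0_e$. So these links have total $w^0$-weight at most $\sigma(t)/\theta$.

Altogether $\theta w(Y)\le3\theta\,\mathrm{cap}(t)+2\sigma(t)\le2\varepsilon\,\mathrm{cap}(t)$. ∎

**Claim 3.4.** If a query certifies, then the certified inequality holds.

*Proof.* The pool is empty and every alive edge is unflagged, so Claim 3.3 applies to all alive edges. Let $s$ be the indicator of $S$, with label $0$ on deleted nodes. Extend $s$ to the tree of layer $0$ by Lemma 2.2, and let $z$ be the label of its root. In every other layer, set $s(r)=z$ and extend likewise. Let $W_j$ be the sum of $\mathrm{cap}(t)s_t$ over the alive edges of layer $j$, and let $W=\sum_jW_j$.

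For a node $v$, all edges above $v$ in the tree of its owner are alive. The difference $s(v)-z$ is the sum of the signed label differences along these edges.

An undiscarded link has $w^0_e\le2w_e$. For a root link with inner end $v'$ and outer end $v$, we have $|s(v')-z|\le|s(v')-s(v)|+|s(v)-z|$. So Lemma 2.2 gives
$$W_j\le2\alpha\Big(w(\partial S)+\sum_e\theta w_e\,|s(v_e)-z|\Big),$$
where $e$ ranges over the undiscarded root links of layer $j$ and $v_e$ is the outer end.

Expand $|s(v_e)-z|$ along the tree of the owner of $v_e$. By (P), the links charged to a tree edge $t$ belong to the set $Y$ of Claim 3.3. So the sum is at most $2\varepsilon W$. Summing over the layers gives $W\le2\alpha L\,w(\partial S)+4\alpha L\varepsilon W$, and hence $W\le4\alpha L\,w(\partial S)$.

Finally, expand $s(v)-z$ for every node and use the first bound of Claim 3.3:
$$\sum_v\mu(v)|s(v)-z|+\Big|\sum_vb(v)(s(v)-z)\Big|\le4\varepsilon W\le\frac{w(\partial S)}\kappa.$$
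The first term is $\mu(S)$ or $\mu(\bar S)$. The second is $|b(S)|$, because the demands sum to zero. ∎

### 3.3 Running Time

Consider the period between two restarts. Let $I$ be the damage caused by (D1) and by step 3, let $J$ be the damage caused by (D2), and let $\Sigma$ be all damage. The discarded links have total weight at most $2I+J$ in their graphs $H$. So Lemma 2.2 gives $\Sigma\le3\alpha(I+J)$. Each unit of damage counts toward $\sigma(t)$ for at most $h$ edges, so
$$\sum_{t\text{ saturated}}\mathrm{thr}(t)\le4\sum_t\sigma(t)\le4h\Sigma.\tag{3}$$

The next claim shows that damage does not multiply across layers.

**Claim 3.5.** $J\le I$.

*Proof.* Let $p(v)$ be the index of the owner of $v$, with $p(v)=L$ for nodes in the pool. Give a link $\{v,v'\}$ rank $0$ if $p(v)=p(v')$, and rank $L-\min\{p(v),p(v')\}$ otherwise. Let $\Xi=\sum_ew_e\,\mathrm{rank}(e)$.

After a restart, $\Xi=0$. Step 2 increases no rank. Updates increase $\Xi$ by at most $LI$ in total.

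Suppose a saturated edge $t$ of layer $i$ evicts a set $A$. Links inside $A$ keep rank $0$. For a link $e=\{v,v'\}$ with $v\in A$ and $v'\notin A$, there are three cases.

- If $p(v')<i$, the rank is unchanged.
- If $p(v')=i$, the rank rises by at most $L$. Here $v'\in U\setminus C_t$, so these links have total weight at most $\mathrm{cap}(t)+\sigma(t)$.
- If $p(v')>i$, the rank drops by at least $1$. By (P), only these links trigger (D2). Each does so in at most $L$ layers, with damage at most $2\theta w_e$ per layer.

Thus $J$ is at most $2\theta L$ times the total decrease of $\Xi$, which is at most its total increase. By (3), the total increase is at most $L(1+4h/\varepsilon+h)\Sigma\le6Lh\Sigma/\varepsilon$. Therefore
$$J\le\frac{12\theta L^2h}{\varepsilon}\cdot3\alpha(I+J)=\frac{I+J}2.\qquad∎$$

*Proof of Lemma 3.1.* Claims 3.2 and 3.4 give correctness. By Claim 3.2, $I$ is at most $2L$ times the total size of the updates plus $4$ times the total load returned. By Claim 3.5, $\Sigma=\tilde O(I)$. By (1) and (3), there are $\tilde O(I)$ evictions, and the returned sets are listed in time $\tilde O(I)$.

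Building a layer in step 2 costs $\tilde O(1)$ per unit of credit. When a layer is absorbed, its credit becomes part of a credit at least $3/2$ times as large. So each arrival in the pool pays for $O(\log N)$ builds. A restart costs $\tilde O(\mu_0)$ by tameness, and is paid for by the damage or the arrivals that caused it.

Placing damage takes $O(h)$ time. Rules (D2) and (D3) fire at most once per link or tree edge of a layer. We implement (D2) by listing each root link at its outer end. This work, the marking of edges that are no longer alive, and the scan of flagged edges are all charged to the build. ∎

## 4 Directed Expander Decompositions via the Cut Detector

**Theorem 4.1.** Let $G=(V,E)$ be a directed graph with capacities $u_e>0$ and fixed vertex weights $d(v)\ge0$, not all zero. Under edge deletions, one can maintain a refining ordered partition such that, with high probability:

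1. $u(S,X\setminus S)\ge\min\{d(S),d(X\setminus S)\}$ for every part $X$ and every $S\subseteq X$.
2. The edges that ever become backward have total capacity $\tilde O(d(V))$.

The total time is $\tilde O\big(m+n+n\min\{n,\;u(E)/d(V)\}\big)$, where $E$ is the initial edge set.

Theorem 1.2 is the case where $u=1$ and $d$ is $\phi$ times the initial degree.

We drop self-loops and assume $m\ge1$. Let $\Delta=d(V)/n$. Give each vertex mass $\mu(v)=1+d(v)/\Delta$, so that $\mu(V)=2n$, and divide all capacities by $2\Delta$. In these units, it suffices to keep the backward capacity at $\tilde O(n)$ and to ensure
$$u(S,X\setminus S)\ge\tfrac12\min\{\mu(S),\mu(X\setminus S)\}.\tag{4}$$

### 4.1 Reduction to a Sparse Network

Fix a part $X$, and suppose that every edge of $G[X]$ has a weight $c_e$ with $N^{-O(1)}\le c_e\le u_e$. The edge has *class* $k$ if $2^k\le c_e<2^{k+1}$. Apply Lemma 2.1 to each of the $O(\log N)$ classes, ignoring directions.

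Give the vertices distinct names of $\lceil\log_2n\rceil$ bits, and let $\ell=2\lceil\log_2n\rceil$. For each piece, take the binary trie of the names of its vertices. Its leaves are the vertices themselves, and its inner nodes are new. The *route* of an edge goes from its tail up to the root of its piece's trie and then down to its head. It has $\ell$ steps.

The network $\Gamma$ consists of $X$ and all these tries. A link has weight $1$, plus $c_e$ for every time the route of an edge $e$ traverses it. Links and inner nodes that are on no route are deleted. A vertex $v$ has mass $\mu(v)$ and demand $b(v)=c(v,X)-c(X,v)$. Inner nodes have mass and demand $0$.

For a node set $C$, let $\mathrm{cr}_e(C)$ be the number of steps of the route of $e$ that cross $\partial C$. Then
$$\sum_ec_e\,\mathrm{cr}_e(C)\le w(\partial C).\tag{5}$$

**Lemma 4.2.** There is $\rho=\tilde O(1)$ such that $\Gamma$ is $\rho$-tame. If the detector with $\kappa=2\rho$ certifies $\Gamma$, then (4) holds for all $S\subseteq X$.

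*Proof.* Let $q'=\tilde O(1)$ bound the number of pieces at a vertex, over all classes. Set $\rho=3+\ell q'+2/\psi$. The degree bound is immediate, and the demands sum to zero.

From each inner node of a set $C$, walk down its trie until reaching a leaf or crossing $\partial C$. A leaf of a given trie, or a link, ends at most $\ell$ such walks. Hence
$$|C|\le(1+\ell q')|C\cap X|+\ell|\partial C|\le\rho(\mu(C)+w(\partial C)).$$

Now let $S\subseteq X$ have $\mu(S)\le\mu(X\setminus S)$. We extend $S$ to a node set $S'$, treating each piece $P$ separately.

- If $\mathrm{vol}_P(S)\le\mathrm{vol}_P(X\setminus S)$, add no inner node of its trie. The cut links are those just above the leaves in $S$.
- Otherwise, add every inner node that has a leaf in $S$ below it. Each added node has at most one child outside $S'$. The cut links lie above disjoint subtries that avoid $S$.

In both cases at most $\ell|S\cap V(P)|$ links are cut. Routes traverse them at most $\min\{\mathrm{vol}_P(S),\mathrm{vol}_P(X\setminus S)\}$ times in total. Since $P$ is a $\psi$-expander whose weights agree within a factor of $2$, summing over the pieces gives
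$$w(\partial S')\le\rho\big(c(\partial S)+|S|\big).$$

The certificate gives $w(\partial S')\ge2\rho(\mu(S)+|b(S)|)$, and $|S|\le\mu(S)$. So $c(\partial S)\ge\mu(S)+2|b(S)|$. The two directions of the cut have weights $(c(\partial S)\pm b(S))/2$, and both are at least $\mu(S)/2$. Since $c\le u$, this proves (4) for $S$ and for $X\setminus S$. ∎

### 4.2 The Algorithm

Let $\beta$ be the parameter of Lemma 3.1 for $\kappa=2\rho$. Set
$$\delta=\frac1{4\beta},\quad\eta=\frac\delta{20\ell},\quad K=\Big\lceil\frac{\ln(1+m\max_eu_e)}\eta\Big\rceil,\quad T=\min\Big\{\Big\lceil\frac{u(E)}n\Big\rceil,16nK\Big\},\quad\nu=\frac{Tn}m.$$
Define the weight functions
$$g(x)=\begin{cases}\nu\exp(\eta x)&x\ge0,\\ \nu/(1-\eta x)&x\le0,\end{cases}\qquad g_e(x)=\min\{u_e,g(x)\}.$$
Since $\nu\ge1/m$, we have $g_e(x)=u_e$ for all $x\ge K$.

**Instances.** Every part $X$ with at least two vertices runs an *instance*, consisting of the network above and a detector. Initially the only part is $V$. Each vertex has a potential $\pi(v)$ and a counter. Each edge has an offset $y_e$ and a signed length
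$$x_e=\pi(\mathrm{head}(e))-\pi(\mathrm{tail}(e))+y_e.$$
When an instance starts, all these values are $0$ and $c_e=g_e(0)$.

A deleted edge is removed from its instance, if it has one. After an instance starts or loses an edge, it repeats the following until its detector certifies.

If some vertex has counter $T$, perform a *split* at that vertex, as described below. Otherwise query the detector. If it returns a set $C$, make one of two *moves*:

- **Shift**, if $|b(C)|\ge\mu(C)$. Add $\mathrm{sign}(b(C))$ to $\pi(v)$ for all $v\in C\cap X$.
- **Raise**, otherwise. Add $\mathrm{cr}_e(C)$ to every $y_e$, and increment the counters of the vertices in $C\cap X$.

**Lazy weights.** A move does not touch the edges. Instead, each link counts the moves and the raises that have cut it. The *age* of an edge $e$ is the sum of $\mathrm{cr}_e(C)$ over the moves since $c_e$ was last set. An edge records its offset and age whenever it enters a piece. Its current length and age can then be read from its route in $O(\ell)$ time.

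To *refresh* $e$ is to delete it from its class, set $c_e=g_e(x_e)$, and insert it again. Let $\tau_k=\lceil\nu/2^k\rceil$. Before the next query, we apply the following two rules exhaustively.

- If a link of a class-$k$ piece has been cut by $\tau_k$ moves, refresh all edges routed through it.
- If a class-$k$ edge enters a piece with age at least $\tau_k$, refresh it.

Pieces only lose edges, so under either rule the refreshed edge has age at least $\tau_k$. A refresh resets the age to $0$, so this process terminates.

**Splits.** Put $\xi=0$ if $T=16nK$, and $\xi=K$ otherwise. In both cases $\xi\,u(E)\le KTn$. Define nonnegative lengths
$$\mathrm{len}_e=(x_e-K)^++\xi.$$
Let $\Lambda$ be a sufficiently large multiple of $\log N$. To split at $v$, run Dijkstra's algorithm from $v$ in $G[X]$ until the set $B$ of settled vertices satisfies
$$\mu(B)\le\tfrac{13}{14}\mu(X),\qquad u(B,X\setminus B)\le\frac\Lambda T\Big(1+\sum_{e\in G[X]:\ \mathrm{tail}(e)\in B}u_e\,\mathrm{len}_e\Big).\tag{6}$$
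Run the same search on the reversed graph, interleaved step by step, and take the first set $B\ni v$ that is found.

Place $B$ directly after $X\setminus B$ in the order if the forward search found it, and directly before otherwise. The new backward edges are then exactly those bounded in (6).

Remove $B$ and its incident edges from the instance, and start a new instance on $B$. If the remaining mass is below $\frac9{10}$ of the mass with which the instance started, start a new instance on $X\setminus B$ as well.

### 4.3 Analysis

We analyze the first $N^3$ moves, and will see that there are fewer. During these moves $|x_e|\le Z:=\ell N^3$. So all weights lie in the polynomial range assumed above.

**Claim 4.3.** Every split finds a set $B$. Its search time is $\tilde O(1)$ per vertex of $B$ and per edge incident to $B$.

*Proof.* The vertex $v$ lay in $T$ raised sets. Each had at most $\frac23$ of the instance's starting mass, hence at most $\frac34$ of the current $\mu(X)$. Let $k(v')\le T$ be the number of these sets that avoid $v'$. The $\mu$-average of $k$ over $X$ is at least $T/4$. So the vertices with $k(v')\ge T/8$ have mass at least $\mu(X)/7$.

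Consider a closed walk through $v$ and such a vertex $v'$. Potentials cancel along it, and it crosses each of the $k(v')$ sets at least twice. Hence its total $x$-length is at least $T/4$.

If $\xi=K$, then $\mathrm{len}_e\ge x_e$. If $\xi=0$, then $\mathrm{len}_e\ge x_e-K$, so two simple paths lose at most $2nK=T/8$. In both cases $\mathrm{dist}(v,v')+\mathrm{dist}(v',v)\ge T/8$. Thus in one direction, say forward, mass at least $\mu(X)/14$ lies at distance at least $T/16$ from $v$.

Every ball $B_a=\{v':\mathrm{dist}(v,v')\le a\}$ with $a<T/16$ therefore satisfies the first condition in (6). Define
$$f(a)=1+\sum_{e:\ \mathrm{tail}(e)\in B_a}u_e\min\{\mathrm{len}_e,\;a-\mathrm{dist}(v,\mathrm{tail}(e))\}.$$
This function is continuous and piecewise linear, and $f'(a)\ge u(B_a,X\setminus B_a)$ wherever it is differentiable. If the second condition failed for all these balls, then $f'\ge(\Lambda/T)f$, and so $f(T/16)\ge\exp(\Lambda/16)$. This contradicts $f\le N^{O(1)}$.

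Each ball occurs as a set of settled vertices, so some search succeeds. Interleaving at most doubles its time. ∎

Each time a vertex joins a new instance, the starting mass of its instance drops by a constant factor. So every vertex and every edge belongs to $O(\log n)$ instances overall, and all searches take $\tilde O(m+n)$ time.

**Claim 4.4.** In every move, $|g_e(x)-c_e|\le\delta c_e$ for all $x$ between the old and the new value of $x_e$, inclusive.

*Proof.* Let $e$ have class $k$. It entered its piece with age below $\tau_k$. Each link of its route has been cut at most $\tau_k$ times, including this move. So its age is at most $2\ell\tau_k\le2\ell(1+2\nu/c_e)$. A move changes $x_e$ by at most $\mathrm{cr}_e(C)$. Hence the same bound holds for the distance from $x$ to the point at which $c_e$ was set.

Almost everywhere, $0\le(\ln g_e)'\le\eta\min\{1,g_e/\nu\}$. So, as long as $g_e\le2c_e$, the change in $\ln g_e$ over this distance is at most
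$$2\ell\,(1+2\nu/c_e)\cdot\eta\min\{1,2c_e/\nu\}\le10\ell\eta=\delta/2.$$
By continuity $g_e$ never reaches $2c_e$ on this range, and the claim follows. ∎

Define the *energy* of an edge as $\Psi_e=\int_{-Z}^{x_e}g_e(x)\,dx$. Note that $\Psi_e\ge u_e(x_e-K)^+\ge0$.

**Claim 4.5.** The sets used in all moves have total load $\tilde O(Tn)$. The energies that edges have when they leave their instances also sum to $\tilde O(Tn)$.

*Proof.* We track the total energy of all instances. An edge enters an instance with energy at most $(\nu/\eta)\ln(1+Z)=\tilde O(\nu)$. These entries contribute $\tilde O(\nu m)=\tilde O(Tn)$ in total.

Suppose a move changes each $x_e$ by $a_e$. By Claim 4.4 and (5), the energy changes by at most $\sum_ec_ea_e+\delta\,w(\partial C)$.

In a raise, $w(\partial C)\le2\beta\mu(C)$, so the energy grows by at most $2w(\partial C)\le4\beta\mu(C)$. Counters never exceed $T$, and each vertex joins $O(\log n)$ instances. Hence $\sum_{\text{raises}}\mu(C)=O(Tn\log n)$, and the raises add $\tilde O(Tn)$ energy.

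In a shift, $\sum_ec_ea_e=-|b(C)|$ and $w(\partial C)\le2\beta|b(C)|$. So the energy drops by at least $|b(C)|/2$.

The total energy is nonnegative. Therefore $\sum_{\text{shifts}}|b(C)|$ and the energy carried away by leaving edges are both $\tilde O(Tn)$. Finally, $\mathrm{load}(C)$ is at most $2\mu(C)$ in a raise and at most $2|b(C)|$ in a shift. ∎

A returned set has positive load by Claim 3.2. It therefore contains a vertex and has load at least $1$. So there are $\tilde O(Tn)=\tilde O(n^2)<N^3$ moves, as promised.

*Proof of Theorem 4.1.*

**Expansion.** Every instance stops only when its detector certifies. So Lemma 4.2 gives (4) after every deletion. The partition changes only by splits.

**Backward capacity.** There are fewer than $n$ splits. The edges summed on the right side of (6) leave their instance at that split, and satisfy $u_e\,\mathrm{len}_e\le\Psi_e+\xi u_e$. By Claim 4.5, the backward capacity is at most
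$$\frac\Lambda T\Big(n+\tilde O(Tn)+O(\log n)\,\xi\,u(E)\Big)=\tilde O(n).$$

**Time.** By tameness, a move takes time $\tilde O(|C|)=\tilde O(\mathrm{load}(C))$. So all moves take $\tilde O(Tn)$ time.

A refreshed edge has age at least $\tau_k\ge\max\{1,\nu/c_e\}$, where $c_e$ is its old weight. By (5) and Claim 4.5,
$$\sum_{\text{refreshes}}\max\{c_e,\nu\}\le\sum_{\text{moves}}w(\partial C)=\tilde O(Tn).$$
Thus there are $\tilde O(Tn/\nu)=\tilde O(m)$ refreshes. Each at most doubles the weight, by Claim 4.4, so the new weights sum to $\tilde O(Tn)$. Starting instances causes $\tilde O(m)$ further insertions, each of weight at most $\nu$.

By Lemma 2.1, applied class by class, there are $\tilde O(m)$ assignments of edges to pieces, of total weight $\tilde O(Tn)$. Adding an edge to a piece or removing it causes $O(\ell)$ network updates of size $O(1+c_e)$. The initial masses of all instances and the masses of removed vertices sum to $\tilde O(n)$. There are $\tilde O(m+n)$ certifying queries.

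By Lemma 3.1 and Claim 4.5, the detectors take $\tilde O(m+Tn)$ time, and this bounds all other work too. In the original units, $T=\tilde O(1+\min\{n,u(E)/d(V)\})$. ∎

## A Appendix

### A.1 Previous Work

**Static Directed Decompositions.** The overhead $O(\log^{19}m)$ of [SP24] was reduced to $O(\log^3n)$ in [FLL25] and to $O(\log^2n)$ in [Vau26], both in $\tilde O(m/\phi)$ time. Weak decompositions underlie the $\tilde O(n^2)$ maximum flow algorithm of [BBL+25].

A very recent preprint gives maximum flow in near-linear time [MF26], so we claim no novelty for our static running time. Faster recomputation alone does not give Theorem 1.2. Rebuilding every $\phi m$ deletions already costs $\Omega(m/\phi)$ in total, and the deletions between rebuilds still have to be processed.

**Dual Methods.** Moving vertex potentials along cuts, with lazily updated edge weights, drives the decremental flow algorithm of [BCK+24] and the flow algorithms of [Li26, LW26]. These rely on a min-ratio cut data structure with subpolynomial losses. Cuts of a congestion approximator also serve as coordinates for potentials in [MF26]. Our splits use the region growing of [LR99].

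**Dynamic Cut Trees.** Tree approximations of cuts go back to [Räc02]. The dynamic versions in [GRST21, BCK+24] apply to arbitrary graphs and have subpolynomial quality. Lemma 3.1 is more restricted, since it pays for the weight of each update and for the load of each returned set. In exchange, it loses only polylogarithmic factors. Its merging rule is the logarithmic method of [BS80]. Keeping losses from compounding over batches is also central to the pruning algorithm of [MPS25].

### A.2 Robust Trees

We use two known results for connected undirected graphs with $k$ links and polynomially bounded weights.

- **Hierarchy** (the construction behind [HMR25, Theorem 1 and Corollary 2]). In $\tilde O(k)$ time one can compute a hierarchical partition into clusters, of height $\tilde O(1)$ and ending in singletons, with the following property. For a non-leaf cluster $Q$ and $v\in Q$, let $\omega_Q(v)$ be the weight of all links at $v$ that leave the child of $Q$ containing $v$. Then, for some $\alpha_0=\tilde O(1)$ and all $S\subseteq Q$,
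$$w(S,Q\setminus S)\ge\min\{\omega_Q(S),\omega_Q(Q\setminus S)\}/\alpha_0.\tag{7}$$
- **Flows** [Pen16, ST83]. In $\tilde O(k)$ time one can route any demand that sums to zero by an acyclic flow with at most twice the optimal congestion.

The proof below embeds a mixing walk in every cluster and tracks how much of it survives. Similar bookkeeping is used for trimming in [FLL25, Vau26].

*Proof of Lemma 2.2.* Let $\mathcal T$ be the tree of the hierarchy, with one-child clusters suppressed. If $H$ is disconnected, join the trees of its components at a new tree node. The joining edges have capacity $0$ and play no role.

Fix a non-leaf cluster $Q$. Write $\omega=\omega_Q$, and consider walks on the nodes with $\omega(v)>0$.

**A mixing walk.** We play the cut-matching game of [KRV09] with vertex weights for $R=O(\log^2N)$ rounds. In each round we write $\omega=\omega^++\omega^-$ with equal totals and route $\omega^+-\omega^-$ in $H[Q]$. By (7) and max-flow min-cut, the computed flow has congestion at most $2\alpha_0$. Decompose it into paths from $\omega^+$ to $\omega^-$, allowing trivial paths.

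In a *step* of this round, a walk at $v$ stays put with probability $1/2$. Otherwise it picks a path end at $v$ in proportion to the path's amount, and jumps to the other end. The transition matrix $P_i$ of round $i$ preserves $\omega$. If the walk starts from the measure $\omega$, the measure of walks that use a given path equals the amount of that path.

Let $F_v$ be row $v$ of $P_{i-1}\cdots P_1$. The split in round $i$ is at a weighted median $a$ of the projections $p_v$ of these rows onto a fresh Gaussian vector. Ties are divided fractionally.

We recall why this mixes. Let $\Phi=\sum_v\omega(v)\|F_v-\omega/\omega(Q)\|^2$. Let $M$ be the symmetric matrix of path amounts, which has row sums $\omega$. By convexity, the round lowers $\Phi$ by at least $\frac14\sum M_{vv'}\|F_v-F_{v'}\|^2$. Matched nodes lie on opposite sides of $a$, so
$$\sum M_{vv'}(p_v-p_{v'})^2\ge2\sum\omega(v)(p_v-a)^2,$$
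and the right side has expectation at least $2\Phi$. By Gaussian tails, $(p_v-p_{v'})^2\le O(\log N)\|F_v-F_{v'}\|^2$ for all pairs, except on an event of negligible contribution. So each round multiplies $\mathbb E\Phi$ by $1-\Omega(1/\log N)$, up to a negligible term.

With high probability, therefore, the walk with steps $P_R,\dots,P_1$ ends within total variation distance $1/8$ of $\omega/\omega(Q)$, from every start.

**Finding the paths through a link.** We compute each path decomposition in topological order. A node concatenates the lists of flow parcels on its incoming links with one parcel for its own supply. It splits the result among its outgoing links and its own sink, cutting at most one parcel per split. The final parcels are the paths, and their number is linear in the size of $H[Q]$.

Store the lists as persistent balanced trees, and let each cut parcel point to its two halves. This takes near-linear time and leaves an acyclic pointer structure of near-linear size. The paths through a link are exactly the final parcels reachable from its list. When the link is discarded, a search that skips previously visited records declares these paths *dead*. All searches together take near-linear time.

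**Dirty nodes.** Let $\lambda_i(v)$ be the expected number of dead paths used by the walk from $v$ with steps $P_i,\dots,P_1$. Then $\lambda_0=0$ and $\lambda_i=\chi_i+P_i\lambda_{i-1}$, where $\chi_i(v)$ is the probability that step $i$ from $v$ uses a dead path.

We maintain values $\tilde\lambda_i$ by the same recurrence, rounding down to a multiple of $1/(16R)$ at each level. Then $\lambda_R-1/16\le\tilde\lambda_R\le\lambda_R$. Each value only grows and changes $O(R^2)$ times, so propagating all changes takes near-linear time.

Call $v$ *dirty in $Q$* once $\tilde\lambda_R(v)\ge1/16$, and *clean* otherwise. Let $D_Q$ be the discarded weight in $H[Q]$. The dead paths have total amount at most $2\alpha_0RD_Q$, and this amount equals $\sum_v\omega(v)\lambda_R(v)$. Hence
$$\omega_Q(\text{nodes dirty in }Q)\le32\alpha_0R\,D_Q.\tag{8}$$

Given a labeling $s$, let $s(Q)$ be the majority label under $\omega$. Let $\mathrm{cut}_Q$ be the weight of the undiscarded links of $H[Q]$ whose ends have different labels.

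Consider the walk from a clean node $v$ with $s(v)\ne s(Q)$. It ends at label $s(Q)$ with probability at least $3/8$, and it uses a dead path with probability at most $1/8$. So with probability at least $1/4$, it uses a surviving path whose ends have different labels. Such paths have total amount at most $2\alpha_0R\,\mathrm{cut}_Q$. Thus
$$\sum_{v\text{ clean in }Q}\omega_Q(v)\,|s(v)-s(Q)|\le8\alpha_0R\,\mathrm{cut}_Q.\tag{9}$$

**Breaking tree edges.** Let $t$ join a child $Q'$ to its parent $Q$, so that $\mathrm{cap}(t)=\omega_Q(Q')$. If $Q'$ is not a leaf, then $\omega_Q\le\omega_{Q'}$ on $Q'$. If it is a leaf $\{v\}$, it has no dirty nodes and $s(Q')=s(v)$. Declare $t$ broken once at least half of $\omega_Q(Q')$ lies on nodes that are dirty in $Q$ or in $Q'$.

Every link lies inside at most $h$ clusters. So by (8), the broken capacity is at most $128\alpha_0Rh$ times the discarded weight.

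For an unbroken edge, sum the triangle inequality over the nodes $v\in Q'$ that are clean in both clusters:
$$\mathrm{cap}(t)\,s_t\le2\sum_v\omega_Q(v)\big(|s(v)-s(Q)|+|s(v)-s(Q')|\big).$$
Summing over $t$ and applying (9) proves item 2 with factor $32\alpha_0Rh$. We take $\alpha=128\alpha_0Rh$. The graphs $H[Q]$ have total size $\tilde O(k)$, which gives the time bound. ∎

### A.3 Maintaining the Pieces

*Proof of Lemma 2.1.* We use [SW19, Theorems 1.2 and 1.3] with $\psi_0=\Theta(1/\log^3N)$. The first theorem finds, in near-linear time, vertex-disjoint $\psi_0$-expanders that contain at least half the edges of a graph. The second handles up to $\psi_0k/10$ deletions in a $k$-edge $\psi_0$-expander. It prunes volume $O(1/\psi_0)$ in $\tilde O(1)$ time per deletion, both amortized, and leaves a $(\psi_0/6)$-expander.

Keep the edges in $O(\log N)$ buckets, which are merged on insertions like the digits of a binary counter. When a bucket is built, apply the first theorem $O(\log N)$ times to partition it into pieces. Each vertex then lies in $O(\log^2N)$ pieces.

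On a deletion, prune the affected piece and reinsert the edges at the pruned vertices. If the piece has exceeded its deletion budget, reinsert all its edges instead. Each deletion causes $O(1/\psi_0)$ reinsertions, amortized. Each insertion or reinsertion pays for $O(\log N)$ bucket builds. ∎
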